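# Chang's conjecture for triples and a Woodin cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $(\aleph_3,\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_2,\aleph_1,\aleph_0)$ implies that there is an inner model with a Woodin cardinal. No cardinal arithmetic is assumed. The hulls given by this principle meet $\omega_1$ in a countable set, so the proof cannot use countable closure. Its place is taken by a rigidity property of the core model at regular cardinals.

## 1 Introduction

**Definition 1.1.** We write $(\lambda_n,\dots,\lambda_0)\twoheadrightarrow(\kappa_n,\dots,\kappa_0)$ if every structure on $\lambda_n$ in a countable language has an elementary substructure $X$ with $|X\cap\lambda_i|=\kappa_i$ for all $i\le n$. *Chang's conjecture for triples* is the statement $(\aleph_3,\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_2,\aleph_1,\aleph_0)$.

Foreman [For82] proved the consistency of Chang's conjecture for triples from a 2-huge cardinal. The lower bounds in the literature come from its consequence $(\aleph_3,\aleph_2)\twoheadrightarrow(\aleph_2,\aleph_1)$. From this, Cox [Cox11] obtained an inner model with a weak repeat measure. Assuming CH as well, Schindler [Sch98] obtained an inner model with $o(\kappa)\ge\kappa^{+\omega}$.

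Adolf [Ado21] derived projective determinacy from GCH and a Chang conjecture involving infinitely many cardinals. He raised the problem of obtaining Woodin cardinals from the short forms of the conjecture. We solve it for triples.

**Theorem 1.2.** *Chang's conjecture for triples implies that there is an inner model with a Woodin cardinal.*

Since $(\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$ refutes $\square_{\omega_1}$ (see [Tod07]), this is a special case of the next theorem.

**Theorem 1.3.** *Let $\kappa<\lambda$ be infinite cardinals. If $(\lambda^{++},\lambda)\twoheadrightarrow(\kappa^{++},\kappa)$ holds and $\square_\lambda$ fails, then there is an inner model with a Woodin cardinal.*

The closest earlier arguments are those of Mitchell [Mit99] and of Caicedo and Zeman [CZ17]. Mitchell compared the core model with an arbitrary hull of itself, using artificial drops to produce a club of critical points. We adapt his construction in Section 4. Caicedo and Zeman studied inner models that compute the successor of a regular cardinal correctly, and we use their idea that such a model can recover embeddings from their action on ordinals. Their results reach a Woodin cardinal when the regular cardinal is larger than $\omega_1$, and reach $0^\P$ when it is $\omega_1$.

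Theorem 1.2 falls under the second case. The embedding we recover need not be countably complete, and we only control its ultrapowers locally. Corollary 4.2 and the second half of Section 5 show that this is enough.

Section 2 collects the core model theory that we need. Section 3 treats stacks of mice, and Section 4 treats hulls of the core model. Theorem 1.3 is proved in Section 5. We end with two questions.

## 2 Preliminaries

Throughout Sections 2 to 5 we assume that there is no inner model with a Woodin cardinal.

Premice are those of [MS94]. For comparison, copying, condensation and the Dodd–Jensen lemma see [Ste10]. We write $o(M)$ for the height of $M$ and $M\|\alpha$ for its passive initial segment of height $\alpha$.

Under our assumption the relevant iteration strategies are unique, and they are guided by $Q$-structures that are levels of $L[\mathcal M(\mathcal T)]$. In particular, non-iterability of a phalanx is witnessed by a countable elementary substructure.

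Let $K$ be the core model of Jensen and Steel [JS13]. It has no Woodin cardinals. It satisfies weak covering: $\operatorname{cof}((\Omega^+)^K)\ge\Omega$ for every cardinal $\Omega\ge\omega_2$.

Fix $\theta$ above all cardinals of interest and a soundness witness $W_0$ for $K\|\theta$. Thick classes and the hull and definability properties are used as in [Ste96], in the setting without a measurable cardinal provided by [JS13].

A weasel $W$ is *suitable* if it is $W_0$, or is obtained from $W_0$ by the following linear iteration: for each measurable cardinal in some interval below $\theta$, in increasing order, apply the image of its order zero measure once. A suitable weasel is universal and has the hull property below $\theta$. Below $\theta$ it has the definability property except at the critical points of the iteration, and these are not measurable in it.

We call $W$ *rigid up to $\delta$* if it has the definability property at all ordinals $\le\delta$. Two embeddings of such a $W$ into the same weasel that fix a thick class agree on everything definable from ordinals $\le\delta$.

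We use Mitchell's notation for phalanxes. Let $\mathcal X$ be a normal tree and $\gamma$ a limit cardinal of its last model, and let $R$ agree with that model below $\gamma$. The phalanx $\mathcal X\oplus_\gamma R$ has last model $R$. An extender with critical point $\mu<\gamma$ is applied to $M^{\mathcal X}_\zeta$ for the least $\zeta$ with $\mu<\nu(E^{\mathcal X}_\zeta)$, or to the last model of $\mathcal X$ if there is no such $\zeta$. All other extenders are applied to $R$ or to later models.

We need two standard facts about these phalanxes, and recall why they hold for suitable weasels.

**Lemma 2.1.** *Let $\mathcal X$ be a normal tree on a suitable weasel $W$, based below $\theta$, and let $\gamma$ and $R$ be as above.*

*(a) If $R$ is an initial segment of the last model of $\mathcal X$, then $\mathcal X\oplus_\gamma R$ is iterable.*

*(b) Suppose that all extenders of $\mathcal X$ have length less than $\gamma$ and that $\mathcal X\oplus_\gamma R$ is iterable. Compare this phalanx with the phalanx of $\mathcal X$. Then the last model on its side lies above $R$, the branch to it does not drop, and it is an initial segment of the last model on the other side.*

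*Proof.* (a) This is embedding normalization ([Ste23], [Schl21]), which applies because the strategy is unique. To each node $\nu$ of a tree on the phalanx one attaches a normal tree $\mathcal X_\nu$ on $W$, together with an embedding of the $\nu$-th model into an initial segment of the last model of $\mathcal X_\nu$. The root $M^{\mathcal X}_\zeta$ receives $\mathcal X\restriction(\zeta+1)$, and $R$ receives $\mathcal X$. If the extender chosen at $\nu$ has image $F$ and is applied at $\eta$, then $\mathcal X_{\nu+1}$ is the one-step normalization $W(\mathcal X_\eta,\mathcal X_\nu,F)$. Branches are chosen as in the normalization of stacks.

(b) By universality it suffices to see that the last model lies above $R$. Suppose not. Then both main branches can be traced back to $W$.

If either branch drops, then both do and the last models coincide. The two core embeddings then yield compatible extenders, which is impossible.

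So neither branch drops, and they end in the same weasel. Let $M$ be their last common model. Above the generators of the branch to $M$, this model has the hull property everywhere and the definability property at its measurable cardinals. The latter makes the next critical points on the two branches equal. The former makes the next extenders compatible, again a contradiction. ∎

Let $\Omega$ be regular and uncountable, and consider a comparison that is run until the models agree below $\Omega$. We say that a side *pushes* if a tail of its main branch maps some ordinal below $\Omega$ to an ordinal $\ge\Omega$. The proof of the comparison lemma gives the following.

* If the main branch passes through a model of size less than $\Omega$ and its last model has height at least $\Omega$, then that side pushes.
* If a side pushes, there is a club $C\subseteq\Omega$ on its main branch such that $\operatorname{crit}(i_{\xi\eta})=\xi$ and $i_{\xi\eta}(\xi)=\eta$ for $\xi<\eta$ in $C\cup\{\Omega\}$.
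* At most one side pushes.

## 3 Stacks and threadings

In this section $\Omega$ is regular and uncountable. An *$\Omega$-mouse* is a countably iterable passive premouse of height $\Omega$ with no largest cardinal. The next definition is a variant of the stacks of [JSSS09].

**Definition 3.1.** Let $P$ be an $\Omega$-mouse. A *stack over $P$* is a passive premouse $S\models\mathrm{ZFC}^-$ such that

* $S\|\Omega=P$, and $\Omega$ is the largest cardinal of $S$;
* every countable $x\subseteq S$ admits a map $h:x\to P$ that fixes $x\cap P$ pointwise and preserves $\Sigma_0$ formulas in the language of premice.

Let $e:P\to P'$ be a cofinal elementary embedding of $\Omega$-mice. Then $\operatorname{Ult}(S,e)$ consists of the classes $[a,f]$, where $f\in S$ has domain some $\mu<\Omega$ and $a<e(\mu)$. We also write $e$ for the ultrapower map. It is elementary and cofinal, and it fixes $\Omega$.

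**Lemma 3.2.**

*(a) Of two stacks over $P$, one is a passive initial segment of the other.*

*(b) If $S$ is a stack over $P$, then $\operatorname{Ult}(S,e)$ is a stack over $P'$. If $S_0\in S$ is a stack over $P$ with $\operatorname{cof}(o(S_0))\ge\Omega$, then $e(S_0)=\operatorname{Ult}(S_0,e)$ and the two ultrapower maps agree on $S_0$.*

*(c) Let $W$ be suitable and let $\rho$ be inaccessible in $W$. Suppose that $S$ embeds elementarily into $W\|(\rho^+)^W$, that its largest cardinal is $\Omega$, and that $\operatorname{cof}(o(S))>\omega$. Then $S$ is a stack over $S\|\Omega$.*

*Proof.* (a) A stack is the union of its levels projecting to $\Omega$, and these are countably iterable. Sound countably iterable premice that extend $P$ and have projectum $\Omega$ are linearly ordered by end-extension [JSSS09, Lemma 3.1].

(b) Given countably many $[a_n,f_n]$, take $h$ as in Definition 3.1 for a set containing the $f_n$, their domains, and all the sets
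$$\{\vec u:\varphi(f_0(u_0),\dots,f_n(u_n))\}$$
with $\varphi$ a $\Sigma_0$ formula. These sets lie in $P$, so $h$ fixes them. Hence $[a_n,f_n]\mapsto e(h(f_n))(a_n)$ preserves $\Sigma_0$ formulas. It fixes elements of $P'$, since they are represented by functions in $P$. This also proves well-foundedness.

For the second assertion, a function in $S$ from some $\mu<\Omega$ into $S_0$ has bounded range. It is therefore the composition of a function in $S_0$ with a function in $P$, and so belongs to $S_0$.

(c) By condensation, each level of $W\|(\rho^+)^W$ above $\rho$ is the union of a continuous chain of elementary substructures that meet $\rho$ in an ordinal and collapse to levels of $W\|\rho$. By elementarity the same holds in $S$. A countable subset of $S$ lies in one level, and hence in one member of such a chain. ∎

In all our applications the iteration producing a suitable $W$ takes place below $\Omega$. If $\Omega\ge\omega_2$, weak covering then gives $\operatorname{cof}((\Omega^+)^W)\ge\Omega$.

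**Lemma 3.3.** *Let $W$ be suitable, and let $\Omega\ge\omega_2$ be a limit cardinal of $W$. Let $\mathcal V$ be a normal tree on $W$, possibly trivial, whose extenders have length less than $\Omega$ and whose main branch neither drops nor pushes. Let $W'$ be its last model. Then $W'\|(\Omega^+)^{W'}$ is the longest stack over $W'\|\Omega$.*

*Proof.* It is a stack by Lemma 3.2. Let $Q$ be a level projecting to $\Omega$ of any stack over $W'\|\Omega$. Every countable elementary substructure of $Q$ embeds into a level of $W'\|\Omega$ by a map that fixes its ordinals below $\Omega$. By Lemma 2.1(a), the phalanx $\mathcal V\oplus_\Omega Q$ is iterable.

By Lemma 2.1(b), $Q$ is the core of an initial segment of the last model of a continuation of $\mathcal V$ by extenders longer than $\Omega$. Hence $Q\in W'$, and $o(Q)<(\Omega^+)^{W'}$. Now apply Lemma 3.2(a). ∎

For an $\Omega$-mouse $P$, put $P_\xi=P\|(\xi^+)^P$.

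**Definition 3.4.** A *threading* of $P$ consists of a club $C\subseteq\Omega$ of regular cardinals of $P$ and a commuting system of cofinal elementary maps
$$\sigma_{\xi\eta}:P_\xi\to P_\eta\qquad(\xi<\eta\text{ in }C)$$
such that $\operatorname{crit}(\sigma_{\xi\eta})=\xi$, $\sigma_{\xi\eta}(\xi)=\eta$, and $P_\eta$ is the direct limit at every limit point $\eta$ of $C$. We write $\mathfrak M$ for the direct limit of the whole system and $\sigma_{\xi\Omega}$ for the limit maps.

**Lemma 3.5.** *The limit $\mathfrak M$ of a threading of $P$ is a stack over $P$ of size $\Omega$. Every stack $S$ over $P$ with $\operatorname{cof}(o(S))\ge\Omega$ is an element of $\mathfrak M$.*

*Proof.* The inverses of the maps $\sigma_{\xi\Omega}$ show that $\mathfrak M$ is a stack. These maps are cofinal, so $\operatorname{cof}(o(\mathfrak M))<\Omega$ and $\mathfrak M\ne S$.

Suppose that $\mathfrak M\in S$, and take a surjection $g:\Omega\to\mathfrak M$ in $S$. For club many $\xi$ we have $g[\xi]=\operatorname{ran}(\sigma_{\xi\Omega})$. Then $P_\xi$ has size $\xi$ in $S$, and hence in $P$. This is absurd, so $S\in\mathfrak M$ by Lemma 3.2(a). ∎

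**Corollary 3.6.** *If $W$ is suitable and $\Omega\ge\omega_2$ is a limit cardinal of $W$, then $W\|\Omega$ has no threading.* ∎

Threadings will come from comparisons. A pressing-down argument, of the kind used in [SS99] and [CZ17], deals with the possibility that $P$ moves.

**Lemma 3.7.** *Consider a comparison up to $\Omega$. One side is a tree on the $\Omega$-mouse $P$, with models $N_\xi$ and branch maps $j_\xi:P\to N_\xi$. The other side has models $M_\xi$ and maps $i_{\xi\eta}$, and it pushes. Then $P$ has a threading such that*
$$j_\eta\circ\sigma_{\xi\eta}=i_{\xi\eta}\circ j_\xi\restriction P_\xi.$$

*Proof.* The tree on $P$ does not push, so its main branch does not drop. Let $N=N_\Omega$. Take a club $C$ on both main branches that witnesses the pushing, such that each $\xi\in C$ is closed under $j_\Omega$ and the map $N_\xi\to N$ is the identity below $\xi$.

For $\xi\in C$, the models $M_\xi$, $N_\xi$ and $N$ have the same subsets of $\xi$. So $\xi$ is regular in $N$. It is also regular in $P$, since the image of a singularizing function would singularize $\xi$ in $N$. Hence $j_\xi(\xi)=\xi$, and $j_\xi$ maps $P_\xi$ cofinally into $N\|(\xi^+)^N$. For $\xi<\eta$ in $C$ and $A\in\mathcal P(\eta)\cap P$ we have
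$$j_\eta(A)\cap\xi=j_\xi(A\cap\xi).\tag{1}$$

Call $A\in\mathcal P(\xi)\cap P$ *persistent* if $i_{\xi\eta}(j_\xi(A))\in\operatorname{ran}(j_\eta)$ for all $\eta>\xi$ in $C$. We claim that for club many $\xi$ every such $A$ is persistent.

Otherwise choose counterexamples $A_\xi$ for stationarily many limit points $\xi$ of $C$. Each $j_\xi(A_\xi)$ has the form $i_{\zeta\xi}(B)$ with $\zeta\in C\cap\xi$ and $B\subseteq\zeta$. Since $N$ has fewer than $\Omega$ subsets of $\zeta$, we may fix $\zeta$ and $B$ on a stationary set. Take $\xi$ in this set and any $\eta>\xi$ in $C$. Choose $\xi'>\eta$ in the stationary set. By (1),
$$i_{\xi\eta}(j_\xi(A_\xi))=i_{\zeta\xi'}(B)\cap\eta=j_\eta(A_{\xi'}\cap\eta).$$
So $A_\xi$ is persistent after all.

Shrink $C$ accordingly. Every element of $P_\xi$ is coded by a subset of $\xi$, so
$$\sigma_{\xi\eta}=j_\eta^{-1}\circ i_{\xi\eta}\circ j_\xi$$
is defined on $P_\xi$. These maps are elementary and cofinal, and they commute. By (1) they are the identity below $\xi$, and they send $\xi$ to $\eta$.

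Finally let $\eta$ be a limit point of $C$ and $A\in\mathcal P(\eta)\cap P$. For some $\xi\in C\cap\eta$ we have $j_\eta(A)\in\operatorname{ran}(i_{\xi\eta})$. Then (1) gives $A=\sigma_{\xi\eta}(A\cap\xi)$. So the system is continuous. ∎

## 4 Hulls of the core model

The construction in the next proof is Mitchell's quasi-iteration [Mit99]. We give it in full, because we need it for suitable weasels and with an additional conclusion.

**Theorem 4.1.** *Let $\Omega$ be regular and uncountable, let $P$ be an $\Omega$-mouse, and let $W$ be suitable. Let $\pi:P\to W\|\rho$ be elementary, where $\rho<\theta$ is a cardinal of $W$. Suppose that $\pi$ has a critical point $\delta<\Omega$ and that $W$ is rigid up to $\delta$. Then $P$ has a threading with the following property.*

$(*)$ *For $\xi<\eta$ in $C$, the model $\operatorname{Ult}(P\|\eta,\sigma_{\xi\eta})$ embeds elementarily into an initial segment of an iterate of $W$.*

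*Proof.* **The construction.** We compare $W$ with $P$, treating index $\alpha$ at stage $\alpha$. The current models are $M_\alpha$ on the side $\mathcal T$ starting from $W$, and $N_\alpha$ on the side $\mathcal U$ starting from $P$.

We copy $\mathcal U$ by $\pi$ to a tree $\tilde{\mathcal U}$ on $W$, with copy maps $\pi_\alpha$. We also maintain a normal tree $\tilde{\mathcal T}$ on $W$ and copy maps $\tau_\alpha:M_\alpha\to\tilde M_\alpha$, beginning with the identity. The trees $\tilde{\mathcal T}$ and $\tilde{\mathcal U}$ determine the branches at limit stages.

Suppose that $\alpha$ is a limit cardinal of both $M_\alpha$ and $N_\alpha$, and put $\tilde\alpha=\sup\pi_\alpha[\alpha]$. For a premouse $Q$ that has $\alpha$ as a cardinal and agrees with $N_\alpha$ below it, let
$$R_\alpha(Q)=\operatorname{Ult}\bigl(Q,\pi_\alpha\restriction(N_\alpha\|\alpha)\bigr),$$
formed with functions whose domains are bounded in $\alpha$. Call $Q$ *bad at $\alpha$* if $\tilde{\mathcal U}\oplus_{\tilde\alpha}R_\alpha(Q)$ is not iterable. This depends only on the part of $\tilde{\mathcal U}$ built before stage $\alpha$.

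If $M_\alpha$ is a weasel that is bad at $\alpha$, we make a *special drop*. Badness has a countable witness, so there is an elementary $h:Q\to M_\alpha$ such that $|Q|<\Omega$, $h\restriction(\alpha+1)=\mathrm{id}$, and $Q$ is bad at $\alpha$. We continue with $Q$ as the current model and $\tau_\alpha\circ h$ as its copy map. An extender that would later be applied at this node is applied to $Q$ if its critical point is at least $\alpha$, and to $M_\alpha$ otherwise. The two copy maps agree below $\alpha$, so the shift lemma applies in both cases.

All other steps are the usual ones. The length of an extender remains a cardinal in all later models. Hence, as usual, the two sides never use compatible extenders.

**The comparison reaches $\Omega$.** Otherwise, at some stage $\beta$, a model of height less than $\Omega$ is an initial segment of the opposing model. A model reached through an ordinary drop is unsound, and the usual argument excludes ordinary drops on both branches. The only possibility left is that $M_\beta$ is an initial segment of $N_\beta$, and that it is reached without further drops from a model $Q$ created by a special drop at some $\alpha$.

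The map $Q\to M_\beta$ is the identity below $\alpha$. So $R_\alpha(Q)$ embeds into $R_\alpha(M_\beta)$, and from there into an initial segment of the last model of $\tilde{\mathcal U}$. Both maps are the identity below $\tilde\alpha$. By Lemma 2.1(a), $Q$ is not bad at $\alpha$. This is a contradiction.

**The side $\mathcal T$ pushes.** Suppose not. Then its main branch has no drop of either kind, and it gives $i:W\to M_\Omega$ with $i[\Omega]\subseteq\Omega$. Let $R=R_\Omega(M_\Omega)$, with ultrapower map $\psi$.

For club many $\alpha$, the model $M_\alpha$ lies on the main branch, $\alpha$ is a limit cardinal on both sides, and $i_{\alpha\Omega}\restriction\alpha=\mathrm{id}$. Such an $M_\alpha$ is not bad at $\alpha$, since the main branch would otherwise pass through the special drop. Every countable substructure of $\tilde{\mathcal U}\oplus_{\tilde\Omega}R$ comes from one of these stages. So this phalanx is iterable.

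Apply Lemma 2.1(b). Since $R$ is universal, we obtain a common weasel $Z$ and maps $k:R\to Z$ and $l:W\to Z$. Here $k$ is the identity below $\tilde\Omega$, and $l$ is the main branch map of a continuation of $\tilde{\mathcal U}$. By rigidity, $l$ and $k\circ\psi\circ i$ agree on $W\|\delta$ and at $\delta$.

All extenders of $\mathcal U$ have length greater than $\delta$, so $\psi$ has critical point $\delta$. Hence $l$ has a critical point $\mu\le\delta$. Let $F$ be the first extender used in $l$. Since $i(\mu)<\Omega$, we have $l(\mu)<\tilde\Omega$. So $F$ belongs to $\tilde{\mathcal U}$, and it is the copy of an extender $\bar F$ of $\mathcal U$. As $\delta$ is not in the range of the copy maps,
$$\operatorname{crit}(\bar F)=\mu<\delta.$$
Therefore $\operatorname{crit}(i)=\mu$. The models $W$, $M_\Omega$, $N_\Omega$ and $P$ have the same subsets of $\mu$. For such a set $A$ and $a<\nu(\bar F)$,
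$$A\in\bar F_a\iff\pi_\Omega(a)\in l(A)\iff\psi(a)\in\psi(i(A))\iff a\in i(A).$$
The same holds for finite tuples $a$. So $\bar F$ is compatible with the first extender used in $i$, a contradiction.

Lemma 3.7 now gives a threading of $P$.

**Proof of $(*)$.** Fix $\xi<\eta$ in $C$, and let $\tilde\imath:\tilde M_\xi\to\tilde M_\eta$ be the branch map of $\tilde{\mathcal T}$. Copy the part of $\tilde{\mathcal T}$ between these two nodes, using $\tilde\imath$ on $\tilde M_\xi$ and the identity on the earlier models. The copied extenders are longer than $\tau_\eta(\eta)$, so the result is a normal continuation of $\tilde{\mathcal T}$ from $\tilde M_\eta$. It follows the strategy of $W$, by uniqueness of well-founded branches.

Let $\chi:\tilde M_\eta\to M'$ be the final copy map. It agrees with $\tilde\imath$ on subsets of $\tau_\xi(\xi)$. Put $t=\tau_\eta\circ j_\eta$ on $P\|\eta$. For $A\in\mathcal P(\xi)\cap P$ and $a<\eta$, Lemma 3.7 and (1) give
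$$a\in\sigma_{\xi\eta}(A)\iff t(a)\in\tilde\imath\bigl(\tau_\xi(j_\xi(A))\bigr)\iff t(a)\in\chi(t(A)).$$
Thus $[a,f]\mapsto\chi(t(f))(t(a))$ embeds $\operatorname{Ult}(P\|\eta,\sigma_{\xi\eta})$ into an initial segment of $M'$. ∎

Here is the rigidity property announced in the abstract.

**Corollary 4.2.** *Let $W$ be suitable, and let $\Omega\ge\omega_2$ be regular and a limit cardinal of $W$. Suppose that $W$ is rigid up to $\nu<\Omega$. If $Y\prec W\|(\Omega^+)^W$ is unbounded in both $\Omega$ and $(\Omega^+)^W$, then $\nu\subseteq Y$.*

*Proof.* Let $\pi:S\to Y$ invert the transitive collapse, and let $P=S\|\Omega$. Then $\pi(\Omega)=\Omega$. By Lemma 3.2(c) and weak covering, $S$ is a stack over $P$ whose height has cofinality at least $\Omega$.

The factor map from $\operatorname{Ult}(S,\pi\restriction P)$ into $W\|(\Omega^+)^W$ is cofinal and is the identity on $\Omega+1$. Hence it is the identity.

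If $\nu\not\subseteq Y$, Theorem 4.1 gives a threading of $P$. Its limit $\mathfrak M$ has $S$ as an element, by Lemma 3.5. By Lemma 3.2(b), $\operatorname{Ult}(\mathfrak M,\pi\restriction P)$ is a stack over $W\|\Omega$ that has $W\|(\Omega^+)^W$ as an element. This contradicts Lemma 3.3. ∎

## 5 Chang's conjecture with gap two

We now prove Theorem 1.3. Assume its hypotheses. We derive a contradiction from our standing assumption.

By [SZ04], $K$ satisfies $\square_\rho$ for all its infinite cardinals $\rho$. If $\lambda^+$ were a successor cardinal of $K$, this would give $\square_\lambda$. So $\lambda^+$ is inaccessible in $K$.

Take an elementary substructure $X$ of a sufficiently correct rank initial segment of $V$, with $\lambda,W_0\in X$, $|X\cap\lambda|=\kappa$ and $|X\cap\lambda^{++}|=\kappa^{++}$. Let $\pi:H\to X$ invert the transitive collapse, and put $\Omega=\kappa^+$.

Proper initial segments of $X\cap\lambda^+$ have size at most $\kappa$, and those of $X\cap\lambda^{++}$ have size at most $|X\cap\lambda^+|$. Consequently
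$$\operatorname{crit}(\pi)<\Omega,\qquad\pi(\Omega)=\lambda^+,\qquad(\Omega^+)^H=\Omega^+.\tag{2}$$
In particular $\Omega\ge\omega_2^H$. So all results of Sections 3 and 4 apply to $\Omega$ inside $H$, although $\Omega$ may be $\omega_1$ in $V$.

Let $\bar W=\pi^{-1}(W_0)$, $P=\bar W\|\Omega$ and $S=\bar W\|(\Omega^+)^{\bar W}$. By weak covering in $H$ and (2), the true cofinality of $o(S)$ is at least $\Omega$. So $S$ is a stack over $P$ in $V$.

Apply Theorem 4.1 in $V$ to $\pi\restriction P$. We obtain a threading of $P$ that satisfies $(*)$, with club $C$ and limit $\mathfrak M$. By Lemma 3.5, $S\in\mathfrak M$.

**Lemma 5.1.** *There are $\xi<\xi'$ in $C$ with $\sigma_{\xi\xi'}\in H$.*

*Proof.* Since $o(\mathfrak M)<\Omega^+$, by (2) there is a bijection $b:\Omega\to o(\mathfrak M)$ in $H$. For club many $\xi$, the set $b[\xi]$ consists exactly of the ordinals in $\operatorname{ran}(\sigma_{\xi\Omega})$. Take $\xi<\xi'$ in this club. The restriction of $\sigma_{\xi\xi'}$ to the ordinals is the collapse of the inclusion $b[\xi]\subseteq b[\xi']$, so it belongs to $H$. It determines $\sigma_{\xi\xi'}$ through the canonical well-orders of $P_\xi$ and $P_{\xi'}$. ∎

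Fix such $\xi<\xi'$, and put $\sigma=\sigma_{\xi\xi'}$ and $\nu=(\xi'^+)^P$. We shall show that the proper initial segments of the extender of $\sigma$ belong to $P$.

We first arrange for a supply of fixed points, as in [JS13]. In $H$, let $j:\bar W\to W^*$ be the linear iteration that applies the order zero measure once at each measurable cardinal in $(\nu,\Omega)$. In the sense of $H$, the weasel $W^*$ is suitable and rigid up to $\nu$. Put
$$P^*=j(P),\qquad S^*=j(S),\qquad\mathfrak M^*=\operatorname{Ult}(\mathfrak M,j\restriction P).$$
The last model is formed in $V$. By Lemma 3.2(b), it is a stack over $P^*$ and $S^*\in\mathfrak M^*$.

Every $\eta\in C$ above $\nu$ that is closed under $j$ is regular and non-measurable in $P^*$. Indeed, $\eta$ is fixed until the iteration reaches it. If it is measurable, its order zero measure is then applied.

**Lemma 5.2.** *In $H$, the phalanx $\mathfrak P=(S^*,\operatorname{Ult}(S^*,\sigma),\xi')$ is iterable.*

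*Proof.* We first work in $V$. Since $S^*$ is a stack, any countable elementary substructure of $\mathfrak P$ embeds into initial segments of the two models
$$P^*\|\eta,\qquad\operatorname{Ult}(P^*\|\eta,\sigma),$$
for some large $\eta\in C$ closed under $j$, by maps fixing the ordinals below $\xi'$. For the second model we argue as in Lemma 3.2(b).

Let $Z=\operatorname{Ult}(P\|\eta,\sigma_{\xi\eta})$. It is iterable by $(*)$, and $Z\|\eta=P\|\eta$. The linear iteration leading from $P\|\eta$ to $P^*\|\eta$ is definable over $P\|\eta$ from $\nu$. Its image is a linear iteration of $Z$ above $\eta$. Let $Z'$ be the last model of this image. Then $\operatorname{Ult}(P^*\|\eta,\sigma)$ embeds into $Z'$ by a map that is the identity below $\xi'$.

Now apply to $Z'$ the original iteration between $\nu$ and $\eta$. The result is an iterable model $Z''$ with $Z''\|\eta=P^*\|\eta$, and the iteration map fixes all ordinals below $\nu$. So both models embed into initial segments of the single mouse $Z''$, by maps that are the identity below $\xi'$. Trees on the countable phalanx therefore copy to trees on $Z''$.

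Thus $\mathfrak P$ is countably iterable in $V$. For a countable tree in $H$, the correct branch is the unique one with a certain $Q$-structure, which is a countable level of $L[\mathcal M(\mathcal T)]$. This level lies in $H$. So the branch lies in $H$, by absoluteness and the homogeneity of the collapse. Hence $\mathfrak P$ is countably iterable in $H$, and therefore iterable there. ∎

In $H$, compare $W^*$ with $\mathfrak P$ up to $\Omega$. Call the trees $\mathcal V$ and $\mathcal W$, respectively. We may also regard $\mathcal V$ as a tree on $S^*$. The comparison cannot run out of ordinals below $\Omega$, because that would require drops on both main branches. Let $N$ be the common part, an $\Omega$-mouse.

**Lemma 5.3.** *Neither main branch drops or pushes, and the images of $S^*$ on the two sides coincide.*

*Proof.* Work in $H$. If $\mathcal W$ pushes, then Lemma 3.7 gives a threading of $P^*$, contrary to Corollary 3.6. So $\mathcal W$ does not push, and its main branch does not drop.

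Let $T$ be the last model of $\mathcal W$ and $k$ the branch map. Define $e:S^*\to T$ as follows. If the branch starts from $S^*$, let $e=k$. Otherwise let $e$ be the ultrapower map by $\sigma$ followed by $k$. In either case $T=\operatorname{Ult}(S^*,e\restriction P^*)$. So $T$ is a stack over $N$ whose height has cofinality at least $\Omega$. By the Dodd–Jensen lemma, $T$ is not a proper initial segment of an iterate of $S^*$.

If $\mathcal V$ pushed, its branch maps would form a threading of $N$, whose limit is an initial segment of its last model. By Lemma 3.5, $T$ would be a proper initial segment of that model. So $\mathcal V$ does not push, and its main branch does not drop.

Let $i$ be the branch map of $\mathcal V$. By Lemma 3.3, $T$ is an initial segment of $i(S^*)$. It is not a proper one, so $T=i(S^*)$. ∎

We now have two elementary maps $i,e:S^*\to T$ in $H$.

**Lemma 5.4.** *The maps $i$ and $e$ agree on $P\|\nu$.*

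*Proof.* Let $Y=\{x\in S^*:i(x)=e(x)\}$. Then $Y\in H$ and $Y\prec S^*$. By Corollary 4.2 applied in $H$, it suffices to show that $Y$ is unbounded in $\Omega$ and in $o(S^*)$. These statements are absolute, and we prove them in $V$.

There is a club $D\subseteq\Omega$ of ordinals that are closed under $i$ and $e$, and are regular and non-measurable in $P^*$. We may take $\min D>\nu$. Both maps are continuous at members of $D$, so they fix them. Thus $D\subseteq Y$.

By Lemma 3.2(b), $i$ and $e$ extend to ultrapower maps of $\mathfrak M^*$, and both send $S^*$ to $T$. The two ultrapowers are stacks over $N$, so one is an initial segment of the other.

Let $g$ be the least surjection from $\Omega$ onto $o(S^*)$ in the order of construction of $\mathfrak M^*$. Then $i(g)$ and $e(g)$ are both the least surjection from $\Omega$ onto $o(T)$, so $i(g)=e(g)$. It follows that $\sup g[\eta]\in Y$ for every $\eta\in D$. These ordinals lie below $o(S^*)$, whose cofinality is at least $\Omega$, and they are unbounded in it. ∎

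*Proof of Theorem 1.3.* Suppose that the main branch of $\mathcal W$ starts from $S^*$. Then $e=k$ has a critical point $\mu<\xi'$. By Lemma 5.4, $i$ and $k$ agree on the subsets of $\mu$. So the first extenders on the two main branches are compatible, which is impossible.

Hence the branch starts from $\operatorname{Ult}(S^*,\sigma)$, and $k$ is the identity below $\xi'$. By Lemma 5.4, $\operatorname{crit}(i)=\xi$ and
$$i(A)\cap\xi'=\sigma(A)\qquad\text{for all }A\in\mathcal P(\xi)\cap P.$$

Let $E$ be the first extender used in $i$. The models being compared agree beyond the cardinal $\xi'$, so $\nu(E)\ge\xi'$. Thus $E\restriction\xi'$ is the extender derived from $\sigma$. By the initial segment condition and the agreement between the models of $\mathcal V$, we have $E\restriction\beta\in P$ for every $\beta<\xi'$.

Let $f:\xi\to\xi$ belong to $P$. Then $\sigma(f)(\xi)<\xi'$, and $\xi'$ is inaccessible in $P$. So we can choose a cardinal $\beta$ of $P$ with $\xi<\beta<\xi'$ and $V^P_{\sigma(f)(\xi)}\in P\|\beta$. The ultrapower of $P$ by $E\restriction\beta$ contains $P\|\beta$, and its map $u$ satisfies $u(f)(\xi)=\sigma(f)(\xi)$.

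Therefore $\xi$ is a Shelah cardinal of $P$, and in particular a Woodin cardinal. By elementarity $\pi(\xi)$ is Woodin in $K$. This contradiction proves Theorem 1.3, and with it Theorem 1.2. ∎

## 6 Open questions

**Question 1.** Does Chang's conjecture for triples imply projective determinacy?

**Question 2.** Is Chang's conjecture for triples consistent relative to finitely many Woodin cardinals?
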